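\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ty}{\mathrm{typ}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\e}{\mathbf{e}}
\begin{document}

\title{The Correlation Length of a Single Disordered Sample:\\
$\nu$ Cannot Be Less Than $2/d$ in Random Ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known proofs of $\nu\ge 2/d$ concern lengths defined through an average over the disorder. It has been proposed that the bound is produced by this average, and that the correlation length of an individual sample can escape it. We prove that this does not happen in the random bond Ising ferromagnet, for any $d\ge2$ and any bounded disorder of the type specified below. The typical correlation length, read off from one infinite sample, agrees with the average one up to a logarithm, and $\nu_{\ty}=\nu_{\av}\ge 2/d$. The bound survives both fixing the number of impurities and referring each sample to its own critical point. The proof rests on a new inequality between the mean of a spin correlation and its negative moments, valid on any finite graph.
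\end{abstract}
\maketitle

Chayes, Chayes, Fisher and Spencer showed that a length defined by the probability of a finite volume event diverges at a disordered critical point with an exponent $\nu_{FS}\ge2/d$ \cite{ccfs1}, as suggested by the Harris criterion \cite{harris}. For Ising ferromagnets they carried the bound over to the decay length of the averaged correlation function \cite{ccfs2}. P\'azm\'andi, Scalettar and Zim\'anyi objected that such bounds measure the noise of the averaging \cite{psz}. With the number of impurities fixed they obtained only $\nu_{FS}\ge1/d$. They also proposed that the true exponent, visible once each sample is referred to its own critical point, can lie below $2/d$. Renormalization group and numerical studies have since argued against this for classical magnets \cite{ahw}, and the theorem has been extended to other settings \cite{clo}.

The objection nevertheless has substance. In the random transverse field Ising chain the averaged correlations have $\nu=2=2/d$, whereas those of a typical sample have $\nu=1$ \cite{fisher}. The two exponents are expected to agree at ``conventional'' random critical points \cite{mg}, but we know of no proof that classical ferromagnets are conventional in this sense. The result of Ref.~\cite{ccfs2} does not decide the matter, because the typical length is the {\it shorter} of the two. In this paper we prove that the two exponents are equal, and that $\nu\ge2/d$ holds {\it with no disorder average at all}.

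We consider $H=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y$ on $\mathbb Z^d$, $d\ge2$. The couplings are independent, with a common non-constant distribution $\mu$ on $[J_-,J_+]$, where $0<J_-<J_+<\infty$. No smoothness of $\mu$ is required, so binary disorder is included. Dilution is treated at the end. Let $G(x,y)=\langle\sigma_x\sigma_y\rangle$ at inverse temperature $\beta$, with the infinite volume limit taken through free boxes, and let $[\dots]$ be the disorder average. Along a lattice axis $\e$ define
\begin{align}
m_{\ty}=\xi_{\ty}^{-1}&=-\lim_{n\to\infty}\frac1n\ln G(0,n\e),\label{mtyp}\\
m_{\av}=\xi_{\av}^{-1}&=-\lim_{n\to\infty}\frac1n\ln\,[G(0,n\e)].\label{mav}
\end{align}
The first limit has the same value in almost every sample \cite{evh}, so $\xi_{\ty}$ is the system's own correlation length. The critical point is $\beta_c=\sup\{\beta:m_{\av}>0\}$. It is positive and finite by comparison with the pure models at $J_\pm$. We put $\delta=\beta_c-\beta$ and work in the range $\beta_c/2\le\beta\le2\beta_c$. The positive constants $c$, $C$ and $\delta_0$ depend only on $d$ and $\mu$, and $c$, $C$ may change from line to line.

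Our results are the following.

$i)$ Take any connected graph with $N$ sites and independent couplings obeying $\tanh\beta J_{xy}\ge\tau>0$. Then for any two sites
\begin{equation}
[G(a,b)]\,[G(a,b)^{-s}]\le2,\qquad s=\frac{\ln(6/5)}{\ln(4N^2/\tau^2)}.
\label{main}
\end{equation}

$ii)$ On $\mathbb Z^d$ the two lengths are infinite at the same temperatures, and otherwise
\begin{equation}
\frac{c\,\xi_{\av}}{\ln(2+\xi_{\av})}\le\xi_{\ty}\le\xi_{\av}.
\label{equal}
\end{equation}

$iii)$ For $0<\delta\le\delta_0$,
\begin{equation}
\xi_{\ty}\ge c\,\delta^{-2/d}\,|\ln\delta|^{-2+1/d}.
\label{bound}
\end{equation}

$iv)$ Take a periodic sample of side $L\ge3$, and fix $k>0$ and $0\le\delta\le\delta_0$. With probability at least $1-L^{-k}$, {\it all} pairs of sites obey
\begin{equation}
-\ln G(x,y)\le C_k\ln L\,\bigl(\ln L+\delta^2L^d\bigr)
\label{sample}
\end{equation}
at {\it all} $\beta\ge\beta_c-\delta$, where $C_k$ depends only on $k$, $d$ and $\mu$. For binary disorder the same is true with the number of impurities fixed.

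By $ii)$ and $iii)$, $\ln\xi_{\ty}/\ln\xi_{\av}\to1$ as $\delta\to0$. If either length diverges as a power of $\delta$, then
\begin{equation}
\nu_{\ty}=\nu_{\av}\ge2/d.
\end{equation}
The new ingredient is $i)$. The other steps adapt the finite size criterion and the change of distribution used in Refs.~\cite{ccfs1,ccfs2}. The closest earlier results we know are for first passage percolation, whose time constant vanishes like the inverse of the percolation correlation length \cite{ccd}. Equation~(\ref{main}) also resembles the reverse hypercontractive inequalities for product measures \cite{mos}, which do not apply directly to interacting spins.

We begin by collecting the inequalities we need, on a finite graph with site set $V$. For $U\subset V$, let $\partial U$ be the sites of $U$ with a neighbor outside $U$, and $\partial^+U$ the sites outside $U$ with a neighbor in $U$. A bond is {\it inside} $U$ if both its ends are in $U$, and $G_U$ is computed with these bonds only. By the Griffiths inequalities \cite{griffiths}, $G$ is nonnegative and nondecreasing in every coupling, and
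\begin{equation}
G(x,z)\ge G(x,y)\,G(y,z).
\label{tri}
\end{equation}
In particular $G\ge\tau$ for neighbors. On the lattice we take $\tau=\tanh\beta J_-$. The Simon--Lieb inequality \cite{sl} states that for $a\in U$ and $b\notin U$
\begin{equation}
G(a,b)\le\sum_{x\in\partial U}G_U(a,x)\,G(x,b).
\label{SL}
\end{equation}
We also use that nondecreasing functions of independent variables are positively correlated \cite{teharris}. Together with Eq.~(\ref{tri}) this makes $[G]$ supermultiplicative, so the limit in Eq.~(\ref{mav}) exists. By Eq.~(\ref{tri}) and the subadditive ergodic theorem \cite{kingman},
\begin{equation}
m_{\ty}=\inf_n\frac1n\,[-\ln G(0,n\e)].
\label{king}
\end{equation}
Jensen's inequality then gives $m_{\av}\le m_{\ty}$.

Now merge a nonempty set $S$ of spins into a single spin, and let $M_S(x)$ be the correlation of that spin with $\sigma_x$. Thus $M_S=1$ on $S$, and $M_{\{a\}}(b)=G(a,b)$. Merging amounts to adding infinite couplings, so $M_S$ is nondecreasing in $S$. It {\it does not depend on the bonds inside} $S$. For $S\subset U$, let $M_S^U$ be the same correlation computed with the bonds inside $U$ only, so that $M_S^U\le M_S$.

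The merged system is again a ferromagnet, and Eq.~(\ref{SL}) has two consequences for it. Applying it to the set $V\setminus S$, and bounding the last factor by one, gives
\begin{equation}
M_S(x)\le\sum_{w\in\partial^+S}G_{V\setminus S}(x,w),\qquad x\notin S.
\label{A}
\end{equation}
Applying it to $U\supset S$, and bounding the last factor by merging all of $U$, gives
\begin{equation}
M_S(b)\le M_U(b)\sum_{x\in\partial U}M_S^U(x),\qquad b\notin U.
\label{B}
\end{equation}
If $\partial U$ meets $S$, the sum is at least one and Eq.~(\ref{B}) is just monotonicity.

To prove $i)$ we uncover the disorder gradually, starting from $a$, and follow the deterministic function
\begin{equation}
g(S)=[M_S(b)].
\end{equation}
It is nondecreasing in $S$. It equals $[G(a,b)]>0$ for $S=\{a\}$, and one when $b\in S$. We may assume $a\ne b$.

The process runs in {\it rounds}. A round starts from a set $S$ with $b\notin S$, when exactly the bonds inside $S$ have been uncovered. The first round has $S=\{a\}$. Put $U=S$, and call a site $x\in\partial U$ {\it active} if $M_S^U(x)\ge1/(4N)$. The following step is repeated, with $S$ held fixed.

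(a) If no site is active, the round {\it fails}, and we set $S'=U$.

(b) Otherwise choose, by a fixed ordering, an active site $x$ and a neighbor $v\notin U$ of $x$. If $v=b$ or $g(U\cup\{v\})\ge2g(S)$, the round {\it succeeds}, and we set $S'=U\cup\{v\}$.

(c) If the round has neither failed nor succeeded, add $v$ to $U$, uncover the new bonds inside $U$, and repeat.

After the round, any remaining bonds inside $S'$ are uncovered, and the next round starts from $S'$. Every round adds at least one site, since all of $\partial S$ is active at its start. Hence $b$ is reached after some number $R\le N$ of rounds, and the process ends.

We claim that {\it each round succeeds with conditional probability $\pi\ge1/3$}, whatever happened before. Consider the set $U$ at the moment when success or failure is declared. By construction $b\notin U$ and $g(U)<2g(S)$. Every decision so far, including this last one, has used only the bonds inside $U$. The other bonds are therefore still independent, with their original distributions. Since $M_U(b)$ depends only on those other bonds, its conditional mean at this moment is $g(U)$.

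On success we use $M_S(b)\le M_U(b)$. On failure each term of the sum in Eq.~(\ref{B}) is below $1/(4N)$, so $M_S(b)\le M_U(b)/4$. At the start of the round the conditional mean of $M_S(b)$ was $g(S)$. Averaging over the round gives
\begin{equation}
g(S)\le2g(S)\Bigl(\pi+\frac{1-\pi}{4}\Bigr),
\end{equation}
which is $\pi\ge1/3$.

This controls the number of rounds. Let $h(S)=1/g(S)$ if $b\notin S$, and $h(S)=1/2$ if $b\in S$. A failure does not increase $h$, and a success at least halves it. The conditional mean of $h(S')$ is thus at most $5h(S)/6$. If $S_j$ is the set after $j$ rounds, $(6/5)^jh(S_j)$ is a supermartingale up to the bounded stopping time $R$. Therefore
\begin{equation}
\bigl[(6/5)^R\bigr]\le\frac{2}{[G(a,b)]}.
\label{R}
\end{equation}

It remains to translate rounds into correlations of the {\it unmerged} sample. Any site $v$ added in a round is a neighbor of a site $x$ with $M_S(x)\ge1/(4N)$. Either $x\in S$, or by Eq.~(\ref{A}) some neighbor $w$ of $S$ has $G(x,w)\ge1/(4N^2)$. So $v$ is joined to a site of $S$ by at most two nearest neighbor steps and at most one pair with $G\ge1/(4N^2)$. We call these steps and pairs {\it links}. Tracing the links back from $b$ to $a$ and using Eq.~(\ref{tri}), we get in every sample
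\begin{equation}
G(a,b)\ge\bigl(\tau^2/4N^2\bigr)^R.
\label{links}
\end{equation}
This says $G(a,b)^{-s}\le(6/5)^R$, and Eq.~(\ref{R}) completes the proof of $i)$. By Jensen's inequality it implies
\begin{equation}
[-\ln G(a,b)]\le\frac1s\ln\frac{2}{[G(a,b)]}.
\label{log}
\end{equation}

Next we pass to the infinite system. The factor $1/s$ grows like $\ln N$, so Eq.~(\ref{log}) has to be used in a box of moderate size. Let $\Lambda=\{-\ell,\dots,\ell\}^d$ with $\ell\ge1$. Both its boundaries have at most $n_\ell=2d(2\ell+1)^{d-1}$ sites. Define
\begin{equation}
u_\ell=\max_{x\in\partial\Lambda}\,[G_\Lambda(0,x)].
\end{equation}
By symmetry the maximum is attained at a site $x$ with $x\cdot\e=\ell$. This site also lies in the mirror box $\Lambda'=\Lambda+2\ell\e$, and
\begin{equation}
G(0,2\ell\e)\ge G_\Lambda(0,x)\,G_{\Lambda'}(x,2\ell\e).
\label{mirror}
\end{equation}
The two factors have the same distribution. Equations~(\ref{king}) and (\ref{log}) now give, for $\ell\ge2$,
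\begin{equation}
m_{\ty}\le C\,\frac{\ln\ell}{\ell}\,\ln\frac{2}{u_\ell}.
\label{mu}
\end{equation}

To bound $u_\ell$ from below, take $U=a+\Lambda$ and $b\notin U$ in a large box $V$. Equation~(\ref{B}) with $S=\{a\}$, followed by Eq.~(\ref{A}) with $S=U$, yields
\begin{equation}
G_V(a,b)\le\sum_{x\in\partial U}G_U(a,x)\sum_{w\in\partial^+U}G_{V\setminus U}(w,b).
\end{equation}
The two sums involve disjoint sets of bonds and are independent. Averaging and letting $V$ grow, we find
\begin{equation}
[G(a,b)]\le n_\ell^2\,u_\ell\max_{w\in\partial^+U}\,[G(w,b)].
\end{equation}
Each application moves the first argument by $\ell+1$ in the maximum norm. Iterating gives $[G(0,n\e)]\le(n_\ell^2u_\ell)^{\lfloor n/(\ell+1)\rfloor}$, and so
\begin{equation}
u_\ell\ge n_\ell^{-2}\,e^{-(\ell+1)m_{\av}}.
\label{ul}
\end{equation}
Inserting this into Eq.~(\ref{mu}),
\begin{equation}
m_{\ty}\le C\ln\ell\,\Bigl(m_{\av}+\frac{\ln\ell}{\ell}\Bigr).
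\end{equation}
If $m_{\av}=0$, letting $\ell\to\infty$ gives $m_{\ty}=0$. Otherwise take $\ell=\lceil(2+\xi_{\av})^2\rceil$, for which $(\ln\ell)/\ell\le Cm_{\av}$. This proves $ii)$.

We now turn to the approach to the critical point. Equation~(\ref{ul}) holds with $m_{\av}=0$ for $\beta>\beta_c$, and $u_\ell$ is continuous in $\beta$. Hence
\begin{equation}
u_\ell(\beta_c)\ge n_\ell^{-2}.
\label{crit}
\end{equation}
To move away from $\beta_c$ we trade a change of temperature for a change of distribution. Since $\mu$ need not have a density, we do this by comparing derivatives, a device familiar from percolation and disordered magnets \cite{ag}.

Let $f(J)=(J-[J])/(J_+-J_-)$, and let $\mu_t=(1+tf)\mu$ for $0\le t\le1/2$. On a finite graph with $B$ bonds, let $\Phi(\beta,t)$ be the mean of $G(a,b)$ when the couplings are drawn from $\mu_t$. As a function of one coupling $J=J_{xy}$,
\begin{equation}
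\frac{\partial G}{\partial J}=\frac{\beta\,\langle\sigma_a\sigma_b;\sigma_x\sigma_y\rangle_0}{\bigl(\cosh\beta J+\langle\sigma_x\sigma_y\rangle_0\sinh\beta J\bigr)^2}.
\label{der}
\end{equation}
Here $\langle\dots\rangle_0$ is taken with this bond removed, and the semicolon denotes the connected correlation, which is nonnegative. The denominator lies between $1$ and $e^{2\beta J_+}$. If $D_{xy}$ is the minimum of Eq.~(\ref{der}) over $J\in[J_-,J_+]$, the maximum is at most $e^{2\beta J_+}D_{xy}$. Moreover,
\begin{align}
\mathrm{Cov}_\mu(J,G)&=\tfrac12\!\iint\!(J-J')\bigl(G(J)-G(J')\bigr)\,d\mu\,d\mu\nonumber\\
&\ge\mathrm{Var}_\mu(J)\,D_{xy}.
\end{align}
Let $\Sigma$ be the $\mu_t$ average of $\sum_{\langle xy\rangle}D_{xy}$. Summing over bonds,
\begin{equation}
\partial_t\Phi\ge\frac{\mathrm{Var}_\mu(J)}{J_+-J_-}\,\Sigma,\qquad
\partial_\beta\Phi\le\frac{J_+}{\beta}\,e^{2\beta J_+}\,\Sigma.
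\end{equation}
Thus $\partial_\beta\Phi\le A\,\partial_t\Phi$, with $A$ independent of the graph. It follows that $\Phi(\beta_c-\delta,A\delta)\ge\Phi(\beta_c,0)$ for $\delta\le\delta_0$, once $\delta_0$ is small.

The density of the tilted disorder has mean square at most $(1+t^2)^B$, because $|f|\le1$ and $[f]=0$. The Cauchy--Schwarz inequality and $G^2\le G$ give $\Phi(\beta,t)^2\le e^{Bt^2}\Phi(\beta,0)$. Altogether,
\begin{equation}
[G(a,b)]_{\beta_c-\delta}\ge e^{-A^2\delta^2B}\,[G(a,b)]_{\beta_c}^2.
\label{tilt}
\end{equation}
Apply this in $\Lambda$ and combine it with Eqs.~(\ref{mu}) and (\ref{crit}):
\begin{equation}
m_{\ty}\le C\,\frac{\ln\ell}{\ell}\bigl(\ln\ell+\delta^2\ell^d\bigr).
\end{equation}
The choice $\ell=\lceil(\delta^{-2}|\ln\delta|)^{1/d}\rceil$ proves $iii)$.

Finite samples can be treated in the same way. On the torus at $\beta_c$, take two sites on a common axis at distance $2\ell\le L/2$. The boxes of Eq.~(\ref{mirror}) fit into the torus, so positive correlation and Eq.~(\ref{crit}) give $[G]\ge u_\ell^2\ge n_\ell^{-4}$. An odd distance costs a further factor $\tau$. Any two sites are joined by at most $d$ such segments, whence $[G(x,y)]\ge L^{-C}$. At $\beta_c-\delta$, Eq.~(\ref{tilt}) turns this into $[G(x,y)]\ge L^{-C}e^{-C\delta^2L^d}$. By Eq.~(\ref{main}) and Markov's inequality,
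\begin{equation}
{\cal P}\bigl(-\ln G(x,y)>\lambda/s\bigr)\le2L^{C}e^{C\delta^2L^d-\lambda}.
\label{markov}
\end{equation}
Take $\lambda$ to be a large multiple of $\ln L+\delta^2L^d$, and sum over the $L^{2d}$ pairs. This proves Eq.~(\ref{sample}) at $\beta_c-\delta$, and monotonicity extends it to all larger $\beta$.

For binary disorder with impurity concentration $p$, the canonical ensemble is the independent one conditioned on having $\lfloor(B+1)p\rfloor$ impurities among the $B=dL^d$ bonds. This is the most probable number, so the condition has probability at least $1/(B+1)$. Conditioning multiplies the probability of the exceptional samples by at most $B+1$. Since $k$ is arbitrary, $iv)$ follows.

The same estimate holds at $\beta_c$ for the pair $0,x$ in the free box of radius $2|x|$, which contains all the boxes used in the argument. The Borel--Cantelli lemma then shows that in almost every infinite critical sample
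\begin{equation}
G(0,x)\ge e^{-C\ln^2|x|}
\end{equation}
for all large $|x|$. This excludes the stretched exponential decay of typical correlations that marks an infinite randomness critical point.

We can now test the procedure of Ref.~\cite{psz}. It assigns to each sample a critical point $\beta_c^r$, scattered about $\beta_c$ by an amount of order $L^{-d/2}$ or less, and scales the data with $\Delta=\beta_c^r-\beta$. Let $\beta_c^r$ be chosen by {\it any} rule such that $\beta_c^r\ge\beta_c-KL^{-d/2}$ in a fraction of the samples bounded away from zero, for some constant $K$. Look at these samples at $\Delta=L^{-d/2}$. If their correlations decayed on a length $\Delta^{-\nu}$ with $\nu<2/d$, spins half a sample apart would have
\begin{equation}
-\ln G\ge cL\Delta^\nu=cL^{1-d\nu/2}.
\end{equation}
But $iv)$, with $\delta=(K+1)L^{-d/2}$, gives $-\ln G\le C_k'\ln^2L$ in all but a vanishing fraction of them. The two statements are incompatible for large $L$. Recentering may reduce the statistical noise, but it cannot reveal an exponent below $2/d$. The choice $\beta_c^r=\beta_c$ shows that, for this correlation length, the canonical bound $1/d$ of Ref.~\cite{psz} improves to $2/d$.

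The argument extends in three directions. First, suppose that the transition is driven at fixed temperature by the concentration of a binary coupling, with $0<p_c<1$. The tilt is then the change of concentration itself. Equation~(\ref{tilt}) follows from the Cauchy--Schwarz step alone, and the results hold with $\delta=|p-p_c|$ on the paramagnetic side.

Second, $i)$ and $ii)$ hold for the XY model, with $G=\langle\cos(\theta_x-\theta_y)\rangle$ and with $\tanh$ replaced by the Bessel ratio $I_1/I_0$. Monotonicity is Ginibre's inequality, and Eq.~(\ref{SL}) is the Lieb--Rivasseau inequality \cite{sl,ginibre}. For Eq.~(\ref{tri}), fix $\theta_y=0$ and write $G(x,z)=\langle\cos\theta_x\cos\theta_z\rangle+\langle\sin\theta_x\sin\theta_z\rangle$. The first term is at least $G(x,y)G(y,z)$ by Ginibre's inequality. The second is nonnegative, because for given cosines the signs of the sines form an Ising ferromagnet. Results $iii)$ and $iv)$ follow for the concentration driven XY transition.

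Third, $ii)$ and $iii)$ hold for the bond diluted Ising model. Let $J\in\{0\}\cup[J_-,J_+]$, with ${\cal P}(J>0)$ above the percolation threshold, so that $\beta_c<\infty$ \cite{accn}. Write $z^*$ for the site of the infinite cluster nearest to $z$, with ties broken in a translation invariant way. Define $m_{\ty}$ from $G(0^*,(n\e)^*)$. In supercritical percolation each of the following events has probability at most $Ce^{-cr}$ \cite{perc}: the cluster of $z$ is finite with diameter at least $r$; $|z^*-z|\ge r$; and, for $r\ge C|z-z'|$, the sites $z,z'$ are connected but by no open path shorter than $r$.

These bounds show that the open path distance from $0^*$ to $x^*$ has second moment at most $C|x|^2$. By Eq.~(\ref{tri}) the same is true of $-\ln G(0^*,x^*)$, so Eq.~(\ref{king}) holds for the starred sites. Also $m_{\av}\le m_{\ty}$, since $0$ and $n\e$ both belong to the infinite cluster with probability bounded below.

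Equations~(\ref{R}), (\ref{ul}) and (\ref{tilt}) did not use $J_->0$, so only Eq.~(\ref{links}) must be replaced. Outside an event of probability $\ell^{-2}$, the three bounds with $r=C\ln\ell$ have the following consequence. Whenever $z,z'\in\Lambda$ are neighbors, or lie in the same finite cluster, $z^*$ and $z'^*$ are joined by an open path of length at most $C\ln\ell$. Any other link has positive correlation, so both its ends lie in the infinite cluster and are unchanged by the star. Every link therefore has $G(z^*,z'^*)\ge\ell^{-C}$, and $G(0^*,x^*)\ge\ell^{-CR}$ for $x\in\partial\Lambda$. The exceptional event contributes at most a constant to $[-\ln G(0^*,x^*)]$, by the Cauchy--Schwarz inequality. Equation~(\ref{R}) gives $[R]\le C\ln(2/u_\ell)$. Repeating this in the mirror box, we recover Eq.~(\ref{mu}), and with it $ii)$ and $iii)$.

Our theory has definite limits. It concerns the paramagnetic side of the transition, and it does not cover frustration, random fields or quantum systems. In particular it does not contradict the two examples of Ref.~\cite{psz}, which involve decoupled sites and infinite range hopping. Nor does it contradict the transverse field chain. In the classical representation of that model a coupling is constant along imaginary time, so uncovering one bond reveals a whole line of them. We also do not know whether the logarithm in Eq.~(\ref{equal}) can be removed.

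Finally, the proof shows what is missing from the usual picture of the Harris criterion. That picture shows that a block of side $\delta^{-2/d}$ is, with fair probability, effectively critical. This is enough for an average, to which exceptional blocks may contribute nearly everything. It does not show that correlations in one given sample can use such blocks. Equation~(\ref{R}) supplies that step: a typical sample connects $a$ to $b$ in a number of rounds that grows only as $\ln(1/[G(a,b)])$, and each round costs no more than a power of the volume.

To summarize, we proved that in random bond Ising ferromagnets the typical and the average correlation lengths agree up to a logarithm. The bound $\nu\ge2/d$ therefore holds for almost every individual sample. In these systems it is a property of the critical point, and neither canonical averaging nor sample dependent critical temperatures can remove it.

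\end{document}
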